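\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\M}{{\rm M}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\epf}{\hfill$\Box$\vskip 3mm}

\begin{document}

\title{Double elliptic units and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

To torsion points $a,b,c$ of an elliptic curve $E$ with $a+b+c=0$, Goncharov \cite{G} attached an element $\theta_E(a,b,c)$ of the Bloch group. Its differential is expressed through the elliptic units $\theta_E(a)$:
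\begin{equation}\label{key}
\delta\,\theta_E(a,b,c)=\theta_E(a)\wedge\theta_E(b)+\theta_E(b)\wedge\theta_E(c)+\theta_E(c)\wedge\theta_E(a).
\end{equation}
The main theorem of \cite{G} says that, for the Gaussian and Eisenstein curves, these elements give a presentation of the cuspidal cohomology of Bianchi groups of prime level. Their construction rests on a strong form of Suslin's reciprocity law for $K_3$ of the function field of $E$, proved in \cite{G1}.

We give a proof in which the residue theorem takes the place of the reciprocity law. A differential with three simple poles has residues satisfying $R_1+R_2+R_3=0$, and gives an element $\{-R_1/R_2\}$ of the Bloch group. {\it Fix the poles, and average this element over all positions of the zeros in a finite subgroup of $E$.} The result is Goncharov's element. Its symmetries and its field of definition can be seen term by term. Formula (\ref{key}) follows in a few lines, because any two of the three zeros move independently.

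\subsection{Elliptic units and Bianchi orbifolds (\cite{G})}

For a field $k\subset\C$, let $B_2(k)$ be the $\Q$-vector space with generators $\{t\}$, $t\in{\mathbb P}^1(k)$, subject to the five-term relations and to $\{0\}=\{1\}=\{\infty\}=0$. We need only the standard relations $\{1/t\}=\{1-t\}=-\{t\}$ and the differential
$$
\delta: B_2(k)\lra\Lambda^2(k^*\otimes\Q),\qquad \{t\}\longmapsto(1-t)\wedge t .
$$
The group $k^*\otimes\Q$ is written additively.

Let $K$ be $\Q(i)$ or $\Q(\rho)$, where $\rho=e^{\pi i/3}$, with ring of integers $\cO$ and unit group $\mu$. Let $E$ be an elliptic curve over $K$ with endomorphism ring $\cO$. Fix a non-zero prime ideal $\cP=(\varpi)$, with residue field $\F$ and ray class field $K_\cP$. Put $\cD=\F^*/\mu$ and
$$
\cC_1^{\rm un}=\cO_{K_\cP}^*\otimes\Q,\qquad
\cC_1=\cO_{K_\cP}[1/\varpi]^*\otimes\Q,\qquad
\widehat\cC_1=\cC_1\oplus\Q\,\theta_E(0).
$$
Here $\theta_E(0)$ is a formal symbol. We shall see that the units $\theta_E(a)$, for $a\in(E[\cP]-0)/\mu$, form a basis of $\cC_1$. So one can define $\delta':\Lambda^2\widehat\cC_1\to\cC_1\oplus\cC_1$ by setting, for $a,b\neq0$,
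\begin{equation}\label{dprime}
\begin{aligned}
\delta'\bigl(\theta_E(a)\wedge\theta_E(b)\bigr)&=\bigl(0,\ \theta_E(a)-\theta_E(b)\bigr),\\
\delta'\bigl(\theta_E(0)\wedge\theta_E(b)\bigr)&=\bigl(\theta_E(b),\ -\theta_E(b)\bigr).
\end{aligned}
\end{equation}
(In \cite{G} the second line has the opposite sign. This amounts to changing the sign of the symbol $\theta_E(0)$.) We shall also see that the elements $\theta_E(a,b,c)$ with $a,b,c\in E[\cP]$ lie in $B_2(K_\cP)$. Let $\cC_2$ be their span.

On the geometric side, let $\Gamma=\Gamma_1(\cP)$ be the group of matrices in $GL_2(\cO)$ with bottom row $(0,1)$ modulo $\cP$. Let $\M^1,\M^2,\M^3$ be the spaces of rational cellular chains of dimensions $2,1,0$ of the Bianchi tessellation of the hyperbolic space ${\cal H}_3$, with the cusps as vertices. Write $\M^i_\Gamma$ for the coinvariants. The cuspidal cohomology $H^2_{\rm cusp}(\Gamma,\Q)$ is the kernel of restriction to the boundary of $\Gamma\backslash{\cal H}_3$.

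\begin{theorem}[Goncharov; Theorems 5.7 and 1.2 of \cite{G}]\label{main}
\

a) Each non-zero $p\in E[\cP]$ determines a surjective map of complexes
$$
\begin{array}{ccccc}
\M^1_\Gamma&\stackrel{\partial}{\lra}&\M^2_\Gamma&\stackrel{\partial}{\lra}&\M^3_\Gamma\\[1mm]
\downarrow\theta^{(1)}&&\downarrow\theta^{(2)}&&\downarrow\theta^{(3)}\\[1mm]
\cC_2&\stackrel{\delta}{\lra}&\Lambda^2\widehat\cC_1&\stackrel{\delta'}{\lra}&\cC_1\oplus\cC_1
\end{array}
$$
in which $\theta^{(2)}$ and $\theta^{(3)}$ are bijective. It carries the diamond operators to the action of ${\rm Gal}(K_\cP/K)=\cD$.

b) One has $\delta\,\cC_2\subset\Lambda^2\cC_1^{\rm un}$, and $\theta^{(2)}$ induces an isomorphism
$$
H^2_{\rm cusp}(\Gamma_1(\cP),\Q)\stackrel{\sim}{\lra}{\rm Coker}\bigl(\cC_2\lra\Lambda^2\cC_1^{\rm un}\bigr).
$$
\end{theorem}

\subsection{Relation with earlier proofs}

\paragraph{Reciprocity laws.} In \cite{G}, formula (\ref{key}) is derived from the reciprocity law of \cite{G1} by computing tame symbols of algebraic theta functions. Busuioc, Park, Patashnick and Stevens \cite{BPPS} point out a gap in that computation, and prove the resulting relation in $K_2$ from Suslin's reciprocity law. Xu \cite{X} refines their argument integrally. Other approaches use motivic cohomology of products of elliptic curves (\cite{SV}, \cite{LSSW}), or Hodge correlators, with which Malkin \cite{M} extends the map of complexes to higher weights.

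\paragraph{Cross-ratios.} The closest work, and the simplest treatment known to us, is due to Brunault (\cite{Br2}, building on \cite{Br1}). He writes the right side of (\ref{key}) as an explicit combination of terms $u\wedge(1-u)$, where the $u$ are cross-ratios of values of $\wp$ on a finite group $G$. The idea of summing Weierstrass's three-term theta identity over torsion points is his, and $R_1+R_2+R_3=0$ is a classical form of that identity.

The difference lies in the family over which one sums. Brunault's formula consists of a main sum and three correcting double sums, which disappear when $|G|$ is odd. Its proof passes through auxiliary functions and several summation lemmas. In our notation his main sum runs over the differentials with a double zero. Summing over {\it all} differentials gives more terms but a shorter proof: the mixed terms vanish by independence, and no correction or parity condition appears. It also allows a short comparison with Goncharov's elements in the Bloch group itself.

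\paragraph{What is new and what is used.} The new part is Section 2. The reflection $x\mapsto a_i+a_j-x$ used there is Goncharov's device (\cite{G}, Lemma 2.11; see also \cite{BPPS}). Section 2.3 only checks that our elements coincide with his, and nothing else depends on it. Sections 3 and 4 follow the plan of \cite{G}, which goes back to Bianchi \cite{Bi} and Cremona \cite{C}. We include proofs of the two inputs quoted in \cite{G}: the shape of the tessellation and the independence of the elliptic units. Apart from textbook facts, we use only Voronoi's construction and the classical statements listed in Sections 2.1 and 4.1. The results of \cite{G} on specialization at a cusp play no role in Theorem \ref{main} and are not discussed.

\section{Double elliptic units as averages}

In this section $E=\C/L$ is any complex elliptic curve, and $G\subset E$ is any finite subgroup.

\subsection{The Siegel function}

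Let $\sigma$ be the Weierstrass function of $L$, let $\eta:\C\to\C$ be the $\R$-linear quasi-period map, and let $\Delta$ be the discriminant. The Siegel function is
$$
g(t)=\Delta^{1/12}e^{-t\eta(t)/2}\sigma(t).
$$
It is odd. For $t\in L\otimes\Q$, translating $t$ by a period multiplies $g(t)$ by a root of unity. The function $g^{12}$ is unchanged when $t$ and $L$ are multiplied by the same scalar (\cite{KL}, Chapter 2, \S1). Hence for a non-zero torsion point $a$ the element
$$
\theta_E(a):=g(a)\otimes1\in\C^*\otimes\Q
$$
is well defined, and $\theta_E(\varepsilon a)=\theta_E(a)$ for $\varepsilon\in{\rm Aut}(E)$. This is the elliptic unit of \cite{G}, Section 1.6. As above, we adjoin a formal vector $\theta_E(0)$.

\subsection{Averaging over the zeros}

Fix $a_1,a_2,a_3\in G$, and consider the set
$$
S=\{(x,y,z)\in G^3\ :\ x+y+z=a_1+a_2+a_3\},\qquad |S|=|G|^2 .
$$
Call a triple in $S$ {\it regular} if the $a_i$ are distinct and none of $x,y,z$ is among them. For a regular triple, Abel's theorem gives a differential $\omega$ on $E$, unique up to a scalar, with divisor
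$$
(x)+(y)+(z)-(a_1)-(a_2)-(a_3).
$$
Its residues $R_i={\rm Res}_{a_i}\omega$ are non-zero, and $R_1+R_2+R_3=0$.

\begin{definition}\label{def}
We put
$$
\theta_E(a_1:a_2:a_3)=\frac1{|G|^2}\sum_{(x,y,z)\ {\rm regular}}\Bigl\{-\frac{R_1}{R_2}\Bigr\},
$$
and denote this element also by $\theta_E(a_2-a_1,\,a_3-a_2,\,a_1-a_3)$.
\end{definition}

The second notation is legitimate, since translating all six points by an element of $G$ does not change $R_1/R_2$. The sum makes sense in $B_2(k)$ for any field $k$ containing the ratios $R_1/R_2$.

\begin{theorem}\label{avg}
a) The element $\theta_E(a,b,c)$ is alternating in $a,b,c$. It is unchanged when an automorphism of $E$ preserving $G$ is applied to $a,b,c$.

b) Formula (\ref{key}) holds.
\end{theorem}

\pf a) Automorphisms preserve residues, which gives the second claim. The transpositions $(12)$ and $(13)$ replace $t=-R_1/R_2$ by $1/t$ and by $1-t$. So $\theta_E(a_1:a_2:a_3)$ is alternating. A transposition of the $a_i$ acts on $(a,b,c)$ as a transposition followed by the automorphism $-1$. This gives the first claim.

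b) Put $C(v_1,v_2,v_3)=v_1\wedge v_2+v_2\wedge v_3+v_3\wedge v_1$. This expression vanishes if two arguments coincide, and is unchanged if one vector is added to all three. Write $u=\theta_E$. For $(x,y,z)\in S$ and $\{i,j,k\}=\{1,2,3\}$ put
$$
A_i=u(a_i-x)+u(a_i-y)+u(a_i-z),\qquad B_i=u(a_j-a_k).
$$
The right side of (\ref{key}) is $C(B_1,B_2,B_3)$.

\vskip 2mm
{\it Regular triples.} Lift the six points to $\C$ so that $x+y+z=a_1+a_2+a_3$ still holds. Then we may take
$$
\omega=\frac{g(t-x)\,g(t-y)\,g(t-z)}{g(t-a_1)\,g(t-a_2)\,g(t-a_3)}\,dt .
$$
Indeed, the terms of the exponents which are quadratic or linear in $t$ cancel, so this is a constant multiple of the usual quotient of $\sigma$-functions. Therefore
\begin{equation}\label{res}
R_i=\Delta^{-1/12}\,\frac{g(a_i-x)\,g(a_i-y)\,g(a_i-z)}{g(a_i-a_j)\,g(a_i-a_k)} .
\end{equation}
So in $\C^*\otimes\Q$ the residue $R_i$ differs from $A_i+B_i$ by a vector independent of $i$. Since $1+R_1/R_2=-R_3/R_2$, we get
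\begin{equation}\label{term}
\delta\Bigl\{-\frac{R_1}{R_2}\Bigr\}=\frac{R_3}{R_2}\wedge\frac{R_1}{R_2}=C(R_1,R_2,R_3)=C(A_1+B_1,A_2+B_2,A_3+B_3).
\end{equation}

\vskip 2mm
{\it The other triples.} For them the right side of (\ref{term}) is zero. By symmetry it is enough to consider the cases $a_2=a_3$ and $x=a_1$. In both, $A_2+B_2=A_3+B_3$. This is clear in the first case. In the second it follows from $a_2-y=z-a_3$ and $a_2-z=y-a_3$, since $u$ is even.

\vskip 2mm
{\it The average.} Thus $\delta\,\theta_E(a_1:a_2:a_3)$ is the mean of the right side of (\ref{term}) over the whole of $S$. Denote this mean by $\langle\ \rangle$, and the mean of $u$ over $G$ by $\bar u$. Any two of the coordinates $x,y,z$ identify $S$ with $G^2$. Hence $\langle A_i\rangle=3\bar u$, and
$$
\langle u(a_i-x)\wedge u(a_j-y)\rangle=\bar u\wedge\bar u=0 .
$$
Also
$$
\langle u(a_i-x)\wedge u(a_j-x)\rangle=0,
$$
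because the substitution $x\mapsto a_i+a_j-x$ exchanges the two factors. Each of the nine terms of $A_i\wedge A_j$ is of one of these two kinds. So $\langle A_i\wedge A_j\rangle=0=\langle A_i\rangle\wedge\langle A_j\rangle$. As the $B_i$ are constant on $S$, the mean of (\ref{term}) equals
$$
C(3\bar u+B_1,\ 3\bar u+B_2,\ 3\bar u+B_3)=C(B_1,B_2,B_3).
$$
\epf

{\bf Example}. Let $G\cong\Z/7\Z$ and $(a_1,a_2,a_3)=(0,1,3)$, and write $u_n=\theta_E(n)$. There are seven regular triples: $(6,6,6)$ and the permutations of $(2,4,5)$. For each of them (\ref{term}) equals $C(3u_1+u_2,3u_2+u_3,3u_3+u_1)=7\,C(u_1,u_2,u_3)$. Summing and dividing by $49$ gives (\ref{key}).

\subsection{Comparison with the definition by reciprocity}

Let $E$ be defined over an algebraically closed field $k\subset\C$. The definition in \cite{G} starts from a homomorphism $h$ from $\Lambda^3k(E)^*$ to a quotient ${\cal B}_2(k)_\Q$ of $B_2(k)$. (For $k=\overline\Q$ the two spaces are identified in \cite{G}, and $B_2(K_\cP)$ is regarded as a subspace.) The properties of $h$ listed there include the following:
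\begin{itemize}
\item[(i)] $h(f_1\wedge f_2\wedge f_3)=0$ if $f_1$ is constant;
\item[(ii)] $h((1-f)\wedge f\wedge f')=\sum_{t\in E}{\rm ord}_t(f')\{f(t)\}$;
\item[(iii)] $h$ is invariant under the automorphisms of $k(E)$ over $k$.
\end{itemize}
These already force Definition \ref{def}.

\begin{proposition}\label{compare}
Let $h$ be any homomorphism satisfying (i)--(iii). Let $G\subset E[N]$, and let $f_{a,x}$ be a function with divisor $N(a)-N(x)$. Then Goncharov's element
\begin{equation}\label{gon}
-\frac1{N^5}\sum_{x\in E[N]}h(f_{a_1,x}\wedge f_{a_2,x}\wedge f_{a_3,x})
\end{equation}
is equal to $\theta_E(a_1:a_2:a_3)$.
\end{proposition}

\pf We may assume that the $a_i$ are distinct, since otherwise both sides vanish. By (i), $h$ induces an alternating trilinear form $H$ on the $\Q$-divisors of degree zero supported on torsion points. Let $e$ and $e'$ be the means of the divisors $(x)$ over $G$ and over $E[N]$. Put
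$$
D_2=(a_2)-(a_1),\qquad D_3=(a_3)-(a_1),\qquad D=e-(a_1).
$$
Then (\ref{gon}) equals $H(D_2,D_3,e'-(a_1))$. The reflection $t\mapsto a_i+a_j-t$ fixes $e$ and $e'$ and exchanges $a_i$ and $a_j$. So (iii) gives $H((a_i)-e,(a_j)-e,e'-e)=0$. Summing cyclically, we get $H(D_2,D_3,e'-e)=0$. Hence (\ref{gon}) equals $H(D_2,D_3,D)$.

Fix $z\in G$, and let $\iota(t)=a_1+a_2+a_3-z-t$. We claim that
\begin{equation}\label{slice}
H(D_2+\iota D_2,\ D_3+\iota D_3,\ D)=\frac1{|G|}\sum_{x:\ (x,\iota x,z)\ {\rm regular}}\Bigl\{-\frac{R_1}{R_2}\Bigr\}.
\end{equation}
If $z$ is one of the $a_i$, then $\iota$ exchanges the other two. The first two arguments of $H$ are then linearly dependent, and both sides vanish. Otherwise put $y=\iota x$. Formula (\ref{res}), which holds equally with $\sigma$ in place of $g$ up to a common factor, gives
$$
-\frac{R_1}{R_2}=f(x):=\frac{\sigma(a_1-x)\,\sigma(a_1-y)\,\sigma(a_1-z)\,\sigma(a_2-a_3)}{\sigma(a_2-x)\,\sigma(a_2-y)\,\sigma(a_2-z)\,\sigma(a_1-a_3)} .
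$$
This is an $\iota$-invariant elliptic function of $x$ of degree two, with values $0,\infty,1$ at $a_1,a_2,a_3$. So ${\rm div}f=-(1+\iota)D_2$ and ${\rm div}(1-f)=(1+\iota)(D_3-D_2)$. The triple $(x,\iota x,z)$ is regular exactly when $f(x)\neq0,1,\infty$. Thus (\ref{slice}) is property (ii), for a function $f'$ whose divisor is a multiple of $D$.

By (iii), the left side of (\ref{slice}) is
$$
H(D_2,D_3,D)+H(\iota D_2,D_3,D)+H(D_2,\iota D_3,D)+H(D_2,D_3,\iota D).
$$
Now average over $z\in G$. For any divisor $D'$ of degree zero on $G$, the mean of $\iota D'$ is zero, so only the first term survives. The right side of (\ref{slice}) averages to $\theta_E(a_1:a_2:a_3)$.
\epf

\section{The Bianchi complex for the Gaussian and Eisenstein integers}

\subsection{The cells}

A primitive column $v=(x,y)^t\in\cO^2$ defines a cusp $[v]=x/y$, and the cusp determines $v$ up to $\mu$. As in \cite{G}, the Bianchi tessellation is defined by Voronoi's construction (see \cite{Ko}). It is a $GL_2(\cO)$-invariant, face-to-face tessellation of ${\cal H}_3$ by ideal polyhedra. A set of cusps is the vertex set of a $3$-cell if and only if it does not lie on a circle and comes from the set of minimal vectors of a positive definite Hermitian form on $\cO^2$.

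\begin{lemma}\label{cells}
The edges are the geodesics $[v_1,v_2]$, where $(v_1,v_2)$ is a basis of $\cO^2$. The $2$-cells are the triangles $[v_1,v_2,v_3]$, where in addition $v_1+v_2+v_3=0$.
\end{lemma}

\pf Let $c$ be the centre of the square $0,1,1+i,i$, respectively of the triangle $0,1,\rho$. Then $|c|^2=1/2$, respectively $1/3$. Consider the form
$$
Q(x,y)=|x-cy|^2+(1-|c|^2)\,|y|^2
$$
on non-zero vectors of $\cO^2$. If $y=0$, then $Q\geq1$, with equality for $x\in\mu$. If $y\in\mu$, then $Q\geq1$, with equality exactly when $x/y$ is a vertex of our polygon. For all other $y$ we have $|y|^2\geq2$, so again $Q\geq1$. Here equality occurs in the Gaussian case only, at $x/y=c$.

So the octahedron with vertices $0,1,1+i,i,c,\infty$, respectively the tetrahedron with vertices $0,1,\rho,\infty$, is a cell $B$. The ends of each edge of $B$ come from a basis of $\cO^2$; for $c=(1+i)/2$ use the column $(1,1-i)^t$. Three vectors, any two of which form a basis, can be scaled by units so as to have sum zero. Hence each face of $B$ is a $GL_2(\cO)$-translate of the triangle $(0,1,\infty)$. The map $t\mapsto1-t$ preserves this triangle and exchanges its two sides. So all neighbours of $B$ are translates of $B$, and by connectedness so are all $3$-cells. Finally, $GL_2(\cO)$ is transitive on bases, so all the listed edges and triangles occur.
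\epf

We normalize the differentials by
$$
\partial[v_1,v_2,v_3]=[v_1,v_2]+[v_2,v_3]+[v_3,v_1],\qquad\partial[v_1,v_2]=[v_1]-[v_2].
$$

\subsection{The cuspidal cohomology}

\begin{lemma}\label{cusp}
For any subgroup $\Gamma$ of finite index in $GL_2(\cO)$, the middle homology of $\M^1_\Gamma\to\M^2_\Gamma\to\M^3_\Gamma$ is $H^2_{\rm cusp}(\Gamma,\Q)$.
\end{lemma}

\pf First let $\Gamma$ be torsion free. Then $\Gamma\backslash{\cal H}_3$ is the interior of a compact oriented $3$-manifold $Y$ with one boundary component for each cusp. Collapsing each component to a point gives a cell complex with chain groups $\M^i_\Gamma$. Lefschetz duality identifies the restriction $H^2(Y)\to H^2(\partial Y)$ with the boundary map $H_1(Y,\partial Y)\to H_0(\partial Y)$, that is, with
$$
\M^2_\Gamma/\partial\M^1_\Gamma\lra\M^3_\Gamma .
$$
Taking kernels gives the claim. In general, apply this to a torsion free normal subgroup $\Gamma'\subset\Gamma$ of finite index. The finite group $\Gamma/\Gamma'$ preserves the orientation. It remains to pass to its coinvariants, which over $\Q$ is an exact operation and agrees with taking invariants.
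\epf

\section{CM elliptic curves and the proof of Theorem \ref{main}}

We return to the notation of Section 1.2. Identify $E(\C)$ with $\C/\cO$, take $G=E[\cP]$, and put $N=|\F|$.

\subsection{The units and the field of definition}

We use three classical facts.
\begin{itemize}
\item[(A)] ${\rm Gal}(\overline K/K)$ acts on $E[\cP]$ by a character with values in $\F^*$. This character induces an isomorphism ${\rm Gal}(K_\cP/K)\to\cD$ (\cite{L}, Chapter 10).
\item[(B)] For $a\in E[\cP]-0$, the number $g(a)^{12N}$ lies in $K_\cP$ and is a unit outside $\cP$. An element $\tau\in{\rm Gal}(\overline K/K)$ sends it to $g(\tau a)^{12N}$ (\cite{R}; \cite{KL}, Chapter 11).
\item[(C)] Kronecker's second limit formula, in its form at $s=0$ (\cite{St}): for $t\in K-\cO$, the continuation of $Z(s,t)=\sum_{\lambda\in\cO}|t+\lambda|^{-2s}$ satisfies $Z(s,t)=-s\log|g(t)|^2+O(s^2)$.
\end{itemize}

\begin{lemma}\label{field}
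For $a,b,c\in E[\cP]$ with sum zero, $\theta_E(a,b,c)$ lies in $B_2(K_\cP)$. For $\tau\in{\rm Gal}(\overline K/K)$ one has $\tau\,\theta_E(a,b,c)=\theta_E(\tau a,\tau b,\tau c)$.
\end{lemma}

\pf The differential $\omega$ can be chosen over $\overline K$. So $\tau$ sends the ratio $R_1/R_2$ attached to six points to the ratio attached to their images. If $\tau$ fixes $K_\cP$, then by (A) it acts on $E[\cP]$ as an automorphism of $E$. It therefore fixes each ratio.
\epf

\begin{lemma}\label{units}
The elements $\theta_E(a)$, $a\in(E[\cP]-0)/\mu$, form a basis of $\cC_1$. The subspace $\cC_1^{\rm un}$ is the kernel of the linear form $\deg:\theta_E(a)\mapsto1$.
\end{lemma}

\pf For a character $\chi$ of $\cD$ we have
$$
\sum_{\alpha\in\F^*}\chi(\alpha)\,Z(s,\alpha/\varpi)=|\mu|\,N^sL(s,\chi),
$$
where $L(s,\chi)$ is the Hecke $L$-function without the Euler factor at $\cP$. It has a simple zero at $s=0$. For $\chi\neq1$ this follows from the functional equation and $L(1,\bar\chi)\neq0$. For $\chi=1$ it follows from $L(s,1)=(1-N^{-s})\zeta_K(s)$ and $\zeta_K(0)\ne0$.

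By (C), no Fourier coefficient of the function $\alpha\mapsto\log|g(\alpha/\varpi)|$ on $\cD$ vanishes. So its translates are linearly independent. By (A) and (B), applying the maps $\log|\tau(\cdot)|$ to a relation between the $\theta_E(a)$ would give a relation between these translates. Hence the $\theta_E(a)$ are independent.

Since $K$ has class number one, $\cP$ is totally ramified in $K_\cP$. The field $K_\cP$ has $|\cD|$ complex places, so $\dim\cC_1=|\cD|$ by Dirichlet's theorem. Thus we have a basis. Its elements are conjugate, so they have the same valuation at the unique prime above $\cP$. This valuation is non-zero because they span $\cC_1$. The second claim follows.
\epf

\subsection{The map of complexes}

{\bf Proof of Theorem \ref{main} a)}. For $v=(x,y)^t\in\cO^2$ put $\ell(v)=yp\in E[\cP]$. The stabilizer of the linear map $\ell$ in $GL_2(\cO)$ is $\Gamma$. Since $SL_2(\cO)\to SL_2(\F)$ is onto, the rule
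$$
(v_1,v_2)\longmapsto(a,b)=(\ell v_1,\ell v_2)
$$
identifies the $\Gamma$-orbits of bases with the non-zero pairs in $E[\cP]^2$. We now go through the cells, using Lemma \ref{cells}.

\vskip 2mm
{\it Triangles.} An ordered triangle determines $(v_1,v_2,v_3)$ with sum zero up to a common unit. By Theorem \ref{avg} a), the formula
$$
\theta^{(1)}[v_1,v_2,v_3]=\theta_E(\ell v_1,\ell v_2,\ell v_3)
$$
defines a map $\M^1_\Gamma\to\cC_2$. Its image contains every generator, since $\theta_E(0,0,0)=0$.

\vskip 2mm
{\it Edges.} The space $\M^2_\Gamma$ is generated by the non-zero pairs $(a,b)$, with the relations $(\varepsilon a,\varepsilon'b)=(a,b)=-(b,a)$ for $\varepsilon,\varepsilon'\in\mu$. So it is the exterior square of the vector space with basis $E[\cP]/\mu$. By Lemma \ref{units}, the map
$$
\theta^{(2)}[v_1,v_2]=\theta_E(a)\wedge\theta_E(b)
$$
is an isomorphism onto $\Lambda^2\widehat\cC_1$.

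\vskip 2mm
{\it Cusps.} A cusp $[v_1]$ determines a basis $(v_1,v_2)$ up to an upper triangular change. So the $\Gamma$-orbits of cusps are the non-zero pairs modulo $(a,b)\sim(\varepsilon a,\varepsilon'b+\lambda a)$, $\lambda\in\cO$. If $a\neq0$, such a class is the same thing as the orbit $\mu a$. If $a=0$, it is the same thing as the orbit $\mu b$. By Lemma \ref{units}, the map
$$
\theta^{(3)}[v_1]=\begin{cases}(0,\ \theta_E(a))&\text{if }a\neq0,\\ (\theta_E(b),\ 0)&\text{if }a=0\end{cases}
$$
is an isomorphism onto $\cC_1\oplus\cC_1$.

\vskip 2mm
The left square commutes by Theorem \ref{avg} b), and the right one by (\ref{dprime}). The diamond operator $\langle\alpha\rangle$ is induced by a matrix with bottom row $(0,\alpha)$ modulo $\cP$, so it multiplies all the points $\ell v$ by $\alpha$. By (A), (B) and Lemma \ref{field}, the Galois element $\alpha\in\cD$ has the same effect on the lower row.
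\epf

\subsection{The cokernel}

{\bf Proof of Theorem \ref{main} b)}. By (\ref{dprime}), for $u,v\in\cC_1$ we have
$$
\delta'(u\wedge v)=\bigl(0,\ \deg(v)\,u-\deg(u)\,v\bigr).
$$
By Lemma \ref{units}, an element of $\Lambda^2\widehat\cC_1$ can be written uniquely as
$$
\xi+u\wedge\theta_E(p)+\theta_E(0)\wedge v,\qquad\xi\in\Lambda^2\cC_1^{\rm un},\quad u\in\cC_1^{\rm un},\quad v\in\cC_1 .
$$
The map $\delta'$ sends it to $(v,u-v)$. Hence ${\rm Ker}\,\delta'=\Lambda^2\cC_1^{\rm un}$.

By part a), $\theta^{(2)}$ maps the cycles in $\M^2_\Gamma$ isomorphically onto $\Lambda^2\cC_1^{\rm un}$, and the boundaries onto $\delta\,\cC_2$. By Lemma \ref{cusp}, the quotient of the cycles by the boundaries is $H^2_{\rm cusp}(\Gamma_1(\cP),\Q)$.
\epf

\end{document}
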